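\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Curve sections, endomorphisms, and Bott vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kawakami and Totaro proved Bott vanishing for ample Weil divisors on every
normal projective variety over a perfect field that has an int-amplified
endomorphism of invertible degree. We give a simpler proof in the same
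generality. Restriction to a generic curve section replaces their use of
alterations, flat cohomology, and finiteness theorems for \'etale
cohomology and for units. We also shorten the application to hypersurfaces
and to Fano threefolds and fourfolds.
\end{abstract}

\maketitle

\section{Introduction}

Endomorphisms are expected to single out projective space in the
following way.

\begin{conj}
Among smooth complex Fano varieties of Picard number 1, only projective
space has an endomorphism of degree greater than 1.
\end{conj}

The known cases include threefolds \cite{ARV,HM}, fourfolds of index at
least 2 \cite{SZ}, and hypersurfaces \cite{PS,Beauville}. Kawakami and
Totaro established these three cases in every characteristic.

\begin{theo}[{\cite[Theorem A]{KT}}]\label{thm:rankone}
Over an algebraically closed field $k$, let $X$ be
\begin{itemize}
\item[\textup{(1)}] a smooth Fano threefold with $\rho(X)=1$,
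\item[\textup{(2)}] a smooth Fano fourfold with $\rho(X)=1$ and index at
least 2, or
\item[\textup{(3)}] a smooth hypersurface in $\PP^{n+1}$ with $n\geq 3$.
\end{itemize}
If some endomorphism of $X$ has degree greater than 1 and invertible in
$k$, then $X$ is a projective space.
\end{theo}

They deduce this from their main result, the following vanishing theorem.
Here $f\colon X\to X$ is \emph{int-amplified} if $f^*H-H$ is ample for
some ample Cartier divisor $H$.

\begin{theo}[{\cite[Theorem C]{KT}}]\label{thm:bott}
Let $f$ be an int-amplified endomorphism of a normal projective variety
$X$ over a perfect field $k$, with $\deg(f)$ invertible in $k$. Then
\[
H^i(X,\Omega_X^{[j]}(A))=0
\]
for all ample Weil divisors $A$, all $i>0$, and all $j\geq 0$.
\end{theo}

The purpose of this note is to simplify the proof of Theorem
\ref{thm:bott}. The outline is that of Kawakami and Totaro, who follow
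Fujino's argument for toric varieties \cite{Fujino}: use the trace to
replace $A$ by $(f^e)^*A$, and then apply Fujita vanishing. For Cartier
divisors that is the whole proof, and we leave it essentially as it is.

The difficulty in general is that the divisors $(f^e)^*A$ might lie in
infinitely many classes modulo Cartier divisors. To exclude this,
Kawakami and Totaro prove that the flat cohomology group $H^1(U,\mu_s)$
is finite for every smooth variety $U$ over an algebraically closed field
\cite[Lemma 2.1]{KT}. For $s$ invertible in $k$, they use the finiteness
theorem for \'etale cohomology. For $s=\operatorname{char}k$, they use de
Jong's separable alterations, an injectivity result for flat cohomology,
finite generation of units modulo constants, and the Picard scheme of the
alteration. They then derive a version of Fujita vanishing for Weil
divisors \cite[Lemma 2.6]{KT}.

We use neither lemma. A generic curve section of a normal variety is
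already smooth, and restricting divisor classes to it loses only a
finitely generated group. This bounds the torsion in the class group by
an elementary argument that treats all primes alike (Lemma
\ref{lem:torsion}). The usual form of Fujita's theorem, applied to one
sheaf, then finishes the proof. Section \ref{sec:bott} contains the
complete argument. Apart from textbook facts such as Bertini's theorem,
everything it quotes is also needed in \cite{KT}.

Sections \ref{sec:classes} and \ref{sec:proofA} are not needed for
Theorem \ref{thm:bott}. They give a shorter deduction of Theorem
\ref{thm:rankone}. One argument covers all hypersurfaces, and one
Riemann--Roch formula covers all the threefolds. A recursion reduces
fourfolds to threefolds, replacing the table of Euler characteristics and
the cohomology of homogeneous varieties used in \cite{KT}. As in
\cite{KT}, cases (1) and (2) rely on the classification in characteristic
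zero.

\subsection{Related results}

\subsubsection{Torsion in class groups}
The statement of Lemma \ref{lem:torsion} is not new. It follows from
\cite[Lemma 2.1]{KT}, and also from the structure theory of class groups
due to Matsusaka and N\'eron; see \cite[Theorem 17]{Kollar}.
Guralnick--Jaffe--Raskind--Wiegand gave a proof assuming resolution of
singularities \cite[section 2]{GJRW}. Passing to a generic curve is a
classical device, used by N\'eron for the theorem of the base
\cite{Neron}. The point here is that this first step of the classical
theory already suffices.

\subsubsection{Other vanishing theorems}
Totaro proved a logarithmic version of Theorem \ref{thm:bott}, again
using \cite[Lemma 2.6]{KT}; see \cite[Theorem 3.1]{Totaro}. Chang--Luo
combine splitting and Fujita vanishing for ideal sheaves on smooth
varieties \cite[Proposition 2.3]{CL}.

\subsubsection{Numerical obstructions}
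Disproving Bott vanishing by a negative Euler characteristic is a method
from \cite{AWZ,KT}. Sarkar applies it to twists of $\Omega^2$ on weak
Fano threefolds of Picard number 2 \cite{Sarkar}, and Wang to the known
Fano fourfolds of Picard number 1 and index 1 \cite{Wang}.

\subsection{Notation and terminology}
The field $k$ is algebraically closed unless we say otherwise. A Weil
divisor is \emph{ample} if it has a positive multiple that is ample and
Cartier. We put $\Omega_X^{[j]}(D)=(\Omega^j_{X/k}\otimes\sO_X(D))^{**}$.
For $X$ normal, this sheaf is the pushforward of $\Omega^j_U(D)$ from any
smooth open set $U$ whose complement has codimension at least 2. A Weil
divisor is pulled back along a finite surjection of normal varieties by
pulling back over the smooth locus and taking the closure. We write
$G[s]$ for the subgroup of an abelian group $G$ killed by $s$. A smooth
projective variety \emph{satisfies Bott vanishing} if the conclusion of
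Theorem \ref{thm:bott} holds for it.

\section{Bott vanishing from an endomorphism}\label{sec:bott}

\subsection{Finiteness of torsion in the class group}

\begin{lem}\label{lem:torsion}
For a normal projective variety $X$ over $k$ and any integer $s\geq 1$,
the group $\Cl(X)[s]$ is finite.
\end{lem}

\begin{proof}
We may assume that $n=\dim X\geq 1$. Embed $X$ in $\PP^N$, let $S$ be the
affine space of $(n-1)$-tuples of linear forms, and put
\[
I=\{(x,\ell_1,\ldots,\ell_{n-1})\in X\times S:
\ell_1(x)=\cdots=\ell_{n-1}(x)=0\}.
\]
This is a vector bundle over $X$. So $I$ is a normal variety and
$\Cl(X)\cong\Cl(I)$ \cite[Theorem 3.3(a)]{Fulton}. A general fiber of
$\pi\colon I\to S$ misses the singular locus of $X$, which has dimension
at most $n-2$. By Bertini's theorem and generic flatness, there is a
dense open set $S^\circ\subset S$ over which $\pi$ is smooth with
geometrically irreducible curves as fibers. Let
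$I^\circ=\pi^{-1}(S^\circ)$, let $C$ be the generic fiber, and consider
the restriction maps
\[
\Cl(X)\cong\Cl(I)\longrightarrow\Cl(I^\circ)\longrightarrow\Pic(C).
\]

The kernel of the first arrow is generated by the finitely many prime
divisors contained in $I-I^\circ$. The kernel of the second is generated
by the prime divisors that do not dominate $S^\circ$. As $\pi$ is smooth
over $S^\circ$ with irreducible fibers, each of these is the pullback of
a prime divisor on $S^\circ$. It is therefore principal, because
$S^\circ$ is open in affine space. Hence $\Cl(X)\to\Pic(C)$ has finitely
generated kernel.

It follows that $\Cl(X)[s]\to\Pic(C)[s]$ has finite kernel. The target is
finite, since it embeds in the $s$-torsion of the Jacobian of the smooth
projective curve $C$.
\end{proof}

\subsection{The vanishing theorem}

We quote three standard results.
\begin{itemize}
\item[(T)] For a finite separable surjection $g\colon V\to U$ of smooth
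varieties, there is an $\sO_U$-linear trace map
$\Tr\colon g_*\omega_V\to\omega_U$ with $\Tr(g^*\eta)=\deg(g)\eta$
\cite[section 16]{Kunz}.
\item[(P)] For a normal projective variety $X$ over $k$, the group
$\Pic(X)$ is an extension of a finitely generated group by the $k$-points
of an abelian variety \cite[Th\'eor\`eme XIII.5.1]{SGA6},
\cite[Theorem 9.5.4]{FGA}. The latter group is divisible, so
$\Pic(X)/s\Pic(X)$ is finite for $s\geq 1$.
\item[(F)] Given a coherent sheaf $G$ and an ample Cartier divisor $H$ on
a projective variety $X$, there is an integer $m$ such that
$H^i(X,G\otimes\sO_X(D))=0$ whenever $i>0$, $D$ is Cartier, and $D-mH$ is
nef \cite[Theorem 1]{Fujita}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:bott}]
Choose an ample Cartier divisor $H$ with $f^*H-H$ ample. Then $f^*H$ is
ample, so $f$ is finite and surjective. Every iterate of $f$ satisfies
the hypotheses, since $(f^e)^*H-H=\sum_{a=0}^{e-1}(f^a)^*(f^*H-H)$.
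Replace $k$ by its finite separable extension $H^0(X,\sO_X)$, and $f$ by
an iterate that acts trivially on this field. Now $X$ is geometrically
integral and geometrically normal. Cohomology and double duals commute
with field extension, so we may take $k$ algebraically closed.

Fix $i>0$ and $0\leq j\leq n=\dim X$. Choose $s\geq 1$ with $sA$ Cartier,
and put $A_e=(f^e)^*A$. Each $sA_e$ is Cartier.

\smallskip
\textbf{Step 1.} \emph{For every $e\geq 1$, the group
$H^i(X,\Omega_X^{[j]}(A))$ injects into $H^i(X,\Omega_X^{[j]}(A_e))$.}

Let $g=f^e$, which is separable because its degree is invertible. Put
$U=X-(X^{\mathrm{sing}}\cup g(X^{\mathrm{sing}}))$ and $V=g^{-1}(U)$.
Both are smooth, with complements of codimension at least 2. The wedge
product identifies $\Omega^j_U$ with
$\mathcal{H}om(\Omega_U^{n-j},\omega_U)$, so the formula
\[
\tau(\alpha)\wedge\beta=\deg(g)^{-1}\Tr(\alpha\wedge g^*\beta)
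\]
defines an $\sO_U$-linear map $\tau\colon g_*\Omega^j_V\to\Omega^j_U$.
By (T), it is a left inverse of $g^*$. Tensoring with the line bundle
$\sO_U(A)$ and pushing forward to $X$, we see that $\Omega_X^{[j]}(A)$ is
a direct summand of $g_*(\Omega_X^{[j]}(A_e))$. Since $g$ is finite, the
claim follows.

\smallskip
\textbf{Step 2.} \emph{There is an index $a$ such that $A_e-A_a$ is
Cartier for infinitely many $e$.}

By (P), infinitely many of the divisors $sA_e$ have the same class in
$\Pic(X)/s\Pic(X)$. For these $e$, write $sA_e\sim L+sM_e$, with $L$
fixed and $M_e$ Cartier. The classes $A_e-M_e$ lie in a single coset of
$\Cl(X)[s]$. By Lemma \ref{lem:torsion}, infinitely many of them
coincide. For any two such indices $a$ and $e$, the divisor
$A_e-A_a\sim M_e-M_a$ is Cartier.

\smallskip
\textbf{Step 3.} \emph{For some $e$, we have
$H^i(X,\Omega_X^{[j]}(A_e))=0$.}

Let $m$ be given by (F) for $H$ and $G=\Omega_X^{[j]}(A_a)$. Choose
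rational numbers $c>1$ and $\epsilon>0$ with $f^*H-cH$ and $A-\epsilon H$
nef. Pullback preserves nefness, so $A_e-\epsilon c^eH$ is nef by
induction on $e$. Therefore
\[
(A_e-A_a)-mH=(A_e-\epsilon c^eH)+\bigl((\epsilon c^e-m)H-A_a\bigr)
\]
is nef for all large $e$. By Step 2, we can choose such an $e$ with
$A_e-A_a$ Cartier. Then
$\Omega_X^{[j]}(A_e)\cong G\otimes\sO_X(A_e-A_a)$ has no higher
cohomology, by (F). Together with Step 1, this proves the theorem.
\end{proof}

\begin{rem}
Steps 2 and 3 apply to any reflexive sheaf in place of $\Omega_X^{[j]}$.
So they also replace \cite[Lemma 2.6]{KT} in the proof of
\cite[Theorem 3.1]{Totaro}.
\end{rem}

\section{Varieties on which Bott vanishing fails}\label{sec:classes}

On a smooth $n$-fold, $T_X\cong\Omega_X^{n-1}(-K_X)$. All the
obstructions below come from twists of this bundle.

\subsection{Hypersurfaces}

\begin{prop}\label{prop:hyp}
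Bott vanishing fails for every smooth hypersurface $X\subset\PP^{n+1}$
with $n\geq 3$ and degree $d\geq 2$.
\end{prop}

\begin{proof}
Put $r=n+2-d$, so that $T_X(m)\cong\Omega_X^{n-1}(m+r)$. Suppose that
Bott vanishing holds. Then $H^1(X,T_X(m))=0$ for all $m\neq -r$. This is
immediate for $m>-r$, and for $m<-r$ the group is dual to
$H^{n-1}(X,\Omega^1_X(-m-r))$.

For $m\leq -2$, the Euler sequence and the vanishing of $H^1(X,\sO_X(m))$
give $H^0(X,T_{\PP^{n+1}}(m)|_X)=0$. By the normal bundle sequence,
$H^0(X,\sO_X(d+m))$ then injects into $H^1(X,T_X(m))$. So every integer
$m$ with $-d\leq m\leq -2$ equals $-r$. This forces $d=r=2$ and hence
$n=2$, a contradiction.
\end{proof}

\subsection{Fano threefolds and fourfolds}

In this subsection, $k$ has characteristic zero and $X$ is a smooth Fano
$n$-fold of Picard number 1. Let $H$ be the ample generator of $\Pic(X)$,
and write
\[
-K_X\sim rH,\qquad d=H^n,\qquad u_X(t)=\chi(X,\Omega_X^{n-1}(tH)).
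\]
We need the following consequences of the classification, for
$X\not\cong\PP^n$.
\begin{itemize}
\item[(a)] If $n=3$, then $(r,d)=(3,2)$, or $r=2$ and $d\leq 5$, or $r=1$
and $d\leq 22$. If $r=1$ and $d\leq 18$, then $h^{1,2}(X)\geq 2$
\cite[section 12.2]{IP}.
\item[(b)] If $n=4$ and $r\geq 2$, then $r\leq 4$ and $|H|$ has a smooth
member. If $r=2$, then $d\leq 18$ and $h^{1,2}(X)=0$
\cite{KO}, \cite[Theorem 3.3.1]{IP}, \cite{Wilson,Mukai}.
\end{itemize}
The last equality follows from Mukai's list by the Lefschetz theorems.
Each fourfold on that list is a smooth complete intersection of ample
divisors in a rational homogeneous variety, or a double cover of one
branched along an ample divisor.

\begin{prop}\label{prop:fano}
Suppose that $n=3$, or that $n=4$ and $r\geq 2$. If $X\not\cong\PP^n$,
then $u_X(1)<0$ or $u_X(2)<0$.
\end{prop}

\begin{proof}
Let $n=3$. In degrees at most 2, the class
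$\operatorname{ch}(\Omega_X^1)\operatorname{td}(X)$ is
$3+c_1/2+(c_1^2-3c_2)/4$. Also $c_1c_2=24$ and
$\chi(\Omega_X^1)=h^{1,2}(X)-1$. Serre duality and Riemann--Roch give
\[
u_X(1)=-\chi(\Omega_X^1(-H))
=\frac{(r^2-r+2)d}{4}-\frac{18}{r}+1-h^{1,2}(X).
\]
By (a), this is at most $-6$, $-3$, $-1$ for $r=1,2,3$, respectively.

Let $n=4$, and take a smooth $Y\in|H|$. By adjunction and the Lefschetz
theorem, $Y$ is a Fano threefold of Picard number 1, index $r-1\leq 3$,
and degree $d$. As in \cite{KT}, consider the sequences
\[
0\to T_X(-H)\to T_X\to T_X|_Y\to 0,\qquad
0\to T_Y\to T_X|_Y\to\sO_Y(H)\to 0.
\]
Twisting them by $(t-r)H$ gives
\[
u_X(t)=u_X(t-1)+u_Y(t-1)+\chi(\sO_Y((t-r+1)H)).
\]
By Kodaira vanishing, the last term is 0 for $1\leq t<r-1$ and 1 for
$t=r-1$. The initial values are
$u_X(0)=h^{1,2}(X)-h^{1,3}(X)-1$ and $u_Y(0)=1-h^{1,2}(Y)$. So
\[
u_X(0)+u_Y(0)\leq h^{1,2}(X)-h^{1,2}(Y)\leq 0,
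\]
where the second inequality is again the Lefschetz theorem.

If $r=2$, the middle expression is at most $-2$ by (a) and (b), and so
$u_X(1)\leq -1$. If $r\geq 3$, then $u_X(1)\leq 0$. The bounds for
threefolds now give $u_X(2)\leq u_Y(1)+1\leq -2$ when $r=3$, and
$u_X(2)\leq u_Y(1)\leq -1$ when $r=4$.
\end{proof}

\section{Proof of Theorem \ref{thm:rankone}}\label{sec:proofA}

\begin{proof}
Let $n=\dim X$, and let $f$ be the given endomorphism. In all three cases
$\rho(X)=1$, by the Grothendieck--Lefschetz theorem in case (3). So $f^*$
multiplies numerical divisor classes by $\deg(f)^{1/n}>1$, and $f$ is
int-amplified. By Theorem \ref{thm:bott}, $X$ satisfies Bott vanishing.
Proposition \ref{prop:hyp} settles case (3). Since
$\chi(\Omega_X^{n-1}(A))\geq 0$ for every ample $A$, Proposition
\ref{prop:fano} settles cases (1) and (2) in characteristic zero.

For these two cases in positive characteristic, we lift $X$, following
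\cite{KT}. Bott vanishing gives $H^2(X,T_X)=H^2(X,\sO_X)=0$. Hence $X$
has a smooth projective lift over the Witt vectors, to which all its line
bundles extend \cite[section 8.5]{FGA}. The geometric generic fiber $X'$
is Fano. It has Picard number 1, since that number cannot drop under
specialization \cite[Proposition 3.6]{MP}. Its index is a multiple of the
index of $X$, because line bundles lift.

The ample generator of $\Pic(X')$ specializes to a divisor $H$ on $X$,
which is ample because a positive multiple is $-K_X$. Euler
characteristics are constant in flat families, so
$u_{X'}(t)=\chi(X,\Omega_X^{n-1}(tH))\geq 0$ for $t>0$. Proposition
\ref{prop:fano} gives $X'\cong\PP^n$. Therefore $H^n=1$, and
$h^0(X,\sO_X(H))=\chi(X,\sO_X(H))=n+1$ by Bott vanishing for
$\Omega^n_X(H-K_X)$.

We finish with the argument of Kobayashi and Ochiai \cite{KO}. Suppose
that $Z\subset X$ is an integral Cohen--Macaulay closed subscheme of
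positive dimension and $H$-degree 1. A nonzero section of $\sO_Z(H)$ cuts
out a Cohen--Macaulay scheme $Z'$ of degree 1, which is thus integral.
The sections of $\sO_Z(H)$ vanishing on $Z'$ form a line. Starting from
$X$, we can therefore find $n$ sections of $\sO_X(H)$ that cut out a
reduced point, and one more that does not vanish there. They define a
finite morphism $X\to\PP^n$ of degree 1, which is an isomorphism.
\end{proof}

\end{document}
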